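\documentclass[prd,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\lp}{\ell_p}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{Thermodynamics of Quantum Isolated Horizons with interacting Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The model Hamiltonians used in the thermodynamics of a Quantum Isolated Horizon are sums of single-puncture terms. We allow gauge invariant, area conserving interactions among $r$ punctures at a time, of short or long range, and prove that there are two sharp thresholds. For $r\le4$ every such Hamiltonian conserves the number of punctures of each spin. This fails at $r=5$. For $r\le 9$, if the canonical ensemble reproduces the entropy of the area ensemble over a range of areas, then the mean energy of a spin configuration depends only on its total area, to leading order in the number of punctures. This fails at $r=10$. For every finite $r$ the equilibrium energy is then a polynomial in the area, which excludes the Schwarzschild mass. The first law of a local observer selects the linear polynomial and fixes the temperature.
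\end{abstract}
\maketitle

\section{Introduction}

In Loop Quantum Gravity a Quantum Isolated Horizon (QIH) is a sphere with punctures labelled by $SU(2)$ spins \cite{abk,su2}. Its area spectrum is known. The classical horizon also has an energy obeying a first law \cite{afk}, but no quantization of this energy is available, so canonical thermodynamics rests on models.

Ghosh and Perez \cite{gp} took the energy to be proportional to the area, as suggested by the first law for observers close to the horizon \cite{fgp}. Majhi \cite{majhi1} asked for the most general Hamiltonian that is self-adjoint, gauge invariant and commutes with the area. He proposed a sum over punctures of a polynomial in the single-puncture area, and chose its coefficients to match classical thermodynamics. In the closest earlier result \cite{majhi2}, he argued that an additive Hamiltonian must equal $\kappa\hat A/8\pi$ if the energy and area ensembles have the same most probable configuration. All these works exclude interactions by assumption. Area conserving interactions were studied by Feller and Livine \cite{fl}, but with an equally spaced area spectrum.

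The requirements of \cite{majhi1} do not imply additivity. Two questions therefore remain: which interactions conserve the area, and does thermodynamics still determine the energy when they are present? We answer both for interactions among any fixed number $r$ of punctures. The answers are governed by the integer relations among the numbers $\sqrt{j(j+1)}$.

We use the description of the area spectrum by Pell equations due to Agull\'o \emph{et al.} \cite{agullo}. Our normal form for configurations of equal area adapts a standard argument from chip-firing \cite{gk}. The link between integer relations and polynomials that vanish on an exponential family is familiar from algebraic statistics \cite{ds}, and the use of product states in a variational principle is standard in mean field theory \cite{fsv}.

The paper is arranged as follows. Section~\ref{sec:ham} defines the Hamiltonians, analyses the configurations of equal area and derives the selection rules (Theorem~\ref{th:dyn}). Section~\ref{sec:thermo} treats the canonical ensemble with the gauge constraint imposed exactly. There we fix the model (Theorem~\ref{th:main}), show that the result is sharp (Theorem~\ref{th:sharp}), and revisit the spectrum proposed in \cite{majhi1}. Section~\ref{sec:disc} discusses the scope of the results. We set $G=c=k_B=1$ and $\hbar=\lp^2$.

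\section{Interacting Hamiltonians and the area spectrum of the QIH}\label{sec:ham}

\subsection{The area operator}

Let $V_j$ be the spin $j$ representation, and put $d_j=2j+1$ and $C_j=\sqrt{j(j+1)}$. As in the thermodynamic analysis of \cite{majhi1}, we fix the number $N$ of distinguishable punctures and send the Chern--Simons level to infinity. The Hilbert space and the area operator are
\begin{equation}
\mathcal H_N=\Inv\big(\mathfrak h^{\otimes N}\big),\qquad \mathfrak h=\bigoplus_{j\ge1/2}V_j,\qquad
\hat A=8\pi\gamma\lp^2\,\hat C,\qquad \hat C=\sum_jC_j\hat s_j .
\end{equation}
Here $\hat s_j$ counts the punctures of spin $j$, and $\gamma$ is the Barbero--Immirzi parameter.

We recall the facts we need from \cite{agullo}. Write $2C_j=\sqrt{d_j^2-1}=y\sqrt D$ with $y$ an integer and $D$ square-free. The spins with a given $D$ form a \emph{family}, given by the positive solutions of $d^2-Dy^2=1$. We label a family by its smallest dimension $x\ge2$, and write $x(j)$ for the label of the family of $j$. The $m$-th member of family $x$, which we call the \emph{site} $(x,m)$, has
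\begin{equation}
d_{x,m}=T_m(x),\qquad 2C_{x,m}=U_{m-1}(x)\sqrt{x^2-1},\qquad m\ge1,
\end{equation}
where $T_m$ and $U_m$ are the Chebyshev polynomials. Both sequences satisfy
\begin{equation}\label{rec}
y_{m+1}+y_{m-1}=2x\,y_m ,
\end{equation}
with $d_{x,0}=1$ and $C_{x,0}=0$. The numbers $\sqrt{x^2-1}$ of different families are linearly independent over $\mathbb Q$.

For example, family $2$ consists of $j=\frac12,3,\frac{25}2,48,\frac{361}2,\dots$, and family $3$ of $j=1,8,49,\dots$. There are infinitely many families: since $T_m(x)\ge x^m$, at most $\sqrt n\log_2n$ of the integers up to $n$ have the form $T_m(x)$ with $m\geq2$.

\subsection{Structure of the Hamiltonian operator}\label{sec:class}

An \emph{$r$-body Hamiltonian} is the restriction to $\mathcal H_N$ of an operator
\begin{equation}\label{H}
\hat H_N=\sum_{X\subset\{1,\dots,N\},\ |X|=r}w_X\,\hat h_X ,
\end{equation}
where $\hat h_X$ acts on the punctures in $X$. We require the following, with constants $K$ and $q$ independent of $N$ and $X$.
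\begin{itemize}
\item[(H1)] The weights satisfy $w_X\ge0$, and $\sum_{X\ni l}w_X\le K$ for each puncture $l$.
\item[(H2)] Each $\hat h_X$ is self-adjoint, is $SU(2)$ invariant, and commutes with $\hat C_X=\sum_{l\in X}C_{j_l}$.
\item[(H3)] $\hat h_X\ge-K$, and the norm of $\hat h_X$ on the eigenspace $\hat C_X=t$ is at most $K(1+t)^q$.
\end{itemize}
Condition (H2) contains the requirements of \cite{majhi1}. The other two express extensivity and stability. The eigenspaces of the area are finite dimensional, so $\hat H_N$ is defined block by block. A term involving fewer than $r$ punctures is included by sharing it equally among the $r$-sets containing them. Couplings between neighbours on a graph of bounded degree are allowed, and so are mean field couplings.

The direct generalization of the model of \cite{majhi1} is a \emph{diagonal} Hamiltonian,
\begin{equation}\label{diag}
\hat H_N=N^{1-r}\sum_{l_1,\dots,l_r}\chi(j_{l_1},\dots,j_{l_r})=N\,P(\hat s/N),\qquad
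P(y)=\sum_{j_1,\dots,j_r}\chi(j_1,\dots,j_r)\,y_{j_1}\cdots y_{j_r},
\end{equation}
with $\chi$ real, symmetric, bounded below and of polynomial growth. It has the form (\ref{H}) with $w_X=N/\binom Nr$. The Hamiltonians of \cite{gp,majhi1} are diagonal with $r=1$.

\subsection{Configurations of equal area}

A \emph{configuration} is a finitely supported vector $u=(u_j)$ of non-negative integers. It has $|u|=\sum_ju_j$ punctures and area $C\cdot u=\sum_jC_ju_j$. A \emph{shell} is the set of all configurations with a given number of punctures and a given area. Every shell is finite. We write $\delta_j$ or $\delta_{x,m}$ for unit vectors.

For a finitely supported vector $b$ on the sites, define
\begin{equation}
(Lb)_{x,m}=2x\,b_{x,m}-b_{x,m-1}-b_{x,m+1},\qquad b_{x,0}=0 .
\end{equation}
By (\ref{rec}), $C\cdot Lb=0$. Looking at the highest site of $b$ in a family shows that $L$ is injective. If $b\geq0$, the sum of the entries of $Lb$ is the \emph{cost}
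\begin{equation}\label{cost}
c(b)=\sum_x\big[(2x-2)|b_x|+b_{x,1}\big],\qquad |b_x|=\sum_mb_{x,m}.
\end{equation}
A \emph{block} of $b$ is a maximal run of consecutive sites of one family on which $b$ is non-zero.

\begin{lemma}\label{lem:normal}
Let $u^1,\dots,u^n$, with $n\ge2$, be distinct configurations in a shell of $r$ punctures. Then $u^i=z+Lb^i$, where $z$ is a configuration and the $b^i$ are distinct, non-zero, non-negative integer vectors of the same cost $c=r-|z|$. Each $b=b^i$ satisfies
\begin{equation}\label{token}
z_{x,m}\ge b_{x,m-1}+b_{x,m+1}\qquad\text{whenever } b_{x,m}=0,
\end{equation}
and
\begin{equation}\label{budget}
r\ \ge\ \sum_x(2x-2)|b_x|+\sum_{\rm blocks}(b_{\rm first}+b_{\rm last}),
\end{equation}
where $b_{\rm first}$ and $b_{\rm last}$ are the values of $b$ at the two ends of the block, which may coincide.
\end{lemma}

\begin{proof}
An integer vector of zero area has zero area in each family, by linear independence. Its highest entry in a family, at a site $m\ge2$, can be removed by adding an integer multiple of $L\delta_{x,m-1}$. Repeating this leaves a multiple of $\delta_{x,1}$ with zero area, which vanishes. Hence $u^i=u^1+L\tilde b^i$ for integer vectors $\tilde b^i$.

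Let $b^0$ be the entrywise minimum of the $\tilde b^i$, and put $b^i=\tilde b^i-b^0$ and $z=u^1+Lb^0$. Then $u^i=z+Lb^i$. Wherever $b^i_{x,m}=0$ we have
\[
z_{x,m}=u^i_{x,m}+b^i_{x,m-1}+b^i_{x,m+1}.
\]
This proves (\ref{token}). It also proves $z\ge0$, because at each site some $b^i$ vanishes.

Counting punctures gives $c(b^i)=r-|z|$. Only the zero vector has zero cost, and the $b^i$ are distinct, so none of them is zero. By (\ref{token}), each block contributes $b_{\rm last}$ to a lower bound for $|z|$. It also contributes $b_{\rm first}$, unless it starts at $m=1$, in which case that term already occurs in (\ref{cost}). Adding $|z|$ and $c$ gives (\ref{budget}).
\end{proof}

We call the punctures of $z$ \emph{tokens}. Thus (\ref{token}) says that each block needs tokens at the sites next to its ends.

\begin{lemma}\label{lem:five}
If two configurations in a shell of $r$ punctures differ in family $x$, then $r\ge2x+1$. For every $m\geq2$, the configurations
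\begin{equation}\label{move}
2x\,\delta_{x,m}+\delta_{x,m+3}\qquad\text{and}\qquad \delta_{x,m-1}+2x\,\delta_{x,m+2}
\end{equation}
lie in one shell with $r=2x+1$, and have the same sum of spins. For $r=5$, the only pairs of distinct configurations in a common shell are those in (\ref{move}) with $x=2$.
\end{lemma}

\begin{proof}
Write the two configurations as $z+Lb$ and $z+Lb'$, with $b$ non-zero in family $x$. Suppose $r\le2x$. Then (\ref{budget}) is an equality, $b=\delta_{x,m}$ for some $m$, and $z$ consists only of the tokens that $b$ needs. So $b'$ is supported in family $x$, and (\ref{budget}) gives $b'=\delta_{x,m'}$. The costs are equal, so $m=1$ if and only if $m'=1$. If $m,m'\ge2$, the tokens at $m\pm1$ must be those at $m'\pm1$. In both cases $b=b'$, a contradiction.

By (\ref{rec}), both configurations in (\ref{move}) have the same values of $\sum C_j$ and of $\sum d_j$ as $\delta_{x,m-1}+\delta_{x,m+1}+\delta_{x,m+3}$. Both have $2x+1$ punctures, so their sums of spins agree too.

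If $r=5$, then (\ref{budget}) forces $b=\delta_{2,m}$ and $b'=\delta_{2,m'}$ with $m\ne m'$. Equality of costs gives $m,m'\ge2$, so $c=2$ and $|z|=3$. Three tokens must cover the sites $m\pm1$ and $m'\pm1$. Hence $|m-m'|=2$, which gives (\ref{move}).
\end{proof}

The next lemma is the source of the thermodynamic threshold.

\begin{lemma}\label{lem:ten}
If $1\le r\le9$, the configurations in any shell of $r$ punctures are linearly independent.
\end{lemma}

\begin{proof}
Suppose $\sum_i\alpha_iu^i=0$, with distinct $u^i$ and all $\alpha_i\ne0$. Summing the entries gives $\sum_i\alpha_i=0$, so Lemma~\ref{lem:normal} applies. Since $L$ is injective, $\sum_i\alpha_ib^i=0$. Therefore
\begin{center}
$(*)$\quad every site in the support of one $b^i$ lies in the support of another.
\end{center}

A family $x$ met by $b^i$ contributes at least $2x$ to (\ref{budget}). Two families would contribute at least $10$, so each $b^i$ is supported in one family. If that family has $x\ge3$, then (\ref{budget}) forces $b^i$ to be a unit vector, and this contradicts $(*)$. Thus all the $b^i$ lie in family $2$, and we drop the family label.

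Now (\ref{budget}) gives $|b|\le3$. If $|b|=3$, then $b$ is a single block with entries $(1,1,1)$, $(2,1)$ or $(1,2)$. The possibilities, sorted by cost, are as follows, with $m,n\ge2$.
\begin{center}
\begin{tabular}{c|l}
$c$ & $b$\\ \hline
$2$ & $\delta_m$\\
$3$ & $\delta_1$\\
$4$ & $\delta_m+\delta_n$\\
$5$ & $\delta_1+\delta_m$\\
$6$ & $2\delta_1$, or a block $(1,1,1)$, $(2,1)$ or $(1,2)$ starting at $m$\\
$7$ & the block $(1,1,1)$ or $(1,2)$ starting at $1$\\
$8$ & the block $(2,1)$ starting at $1$
\end{tabular}
\end{center}
All the $b^i$ have the same cost. For $c=2,3,5,7,8$, property $(*)$ fails at the highest site that occurs.

\emph{Cost $6$.} There are at most three tokens. The vector $2\delta_1$ is excluded by $(*)$ at site $1$. A block $(2,1)$ starting at $m$ needs the tokens $\{m-1,m-1,m+2\}$, and a block $(1,2)$ needs $\{m-1,m+2,m+2\}$. Either choice uses all of $z$ and allows no other vector on the list. So all the $b^i$ are translates of $(1,1,1)$, and $(*)$ fails at the lowest site.

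\emph{Cost $4$.} There are at most five tokens. Regard $\delta_m+\delta_n$ as an edge $\{m,n\}$ of a graph, with loops allowed. By $(*)$, every vertex lies on at least two distinct edges. A \emph{short} edge $\{m,m+1\}$ needs tokens at $m-1$ and $m+2$. Any other edge $\{m,n\}$ is \emph{long}, and needs the four tokens $m\pm1$, $n\pm1$, counted with multiplicity. Let $\mu<\nu$ be the least and greatest vertices.

Suppose that $\mu$ lies on two long edges $\{\mu,n\}$ and $\{\mu,n'\}$ with $n<n'$. Together they need six tokens unless $n'=n+2$. So, as a multiset,
\[
z=\{\mu-1,\ \mu+1,\ n-1,\ n+1,\ n+3\},\qquad\text{where } n=\mu\ \text{ or }\ n\ge\mu+2 .
\]
Every edge needs a token just above its greater end, so $\nu=n+2$. There is a second edge $\{m,\nu\}$, with $m>\mu$. It is not short, since there is no token at $n$. It is therefore long, and $m\pm1$ lie in $\{\mu-1,\mu+1,n-1\}$. This forces $m=\mu+2$ and $n=\mu+4$, so that
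\[
z=\{\mu-1,\ \mu+1,\ \mu+3,\ \mu+5,\ \mu+7\}.
\]
These tokens allow only one edge at the vertex $\mu+2$, namely $\{\mu+2,\mu+6\}$. This contradicts $(*)$. The token rules are symmetric under reflection, so $\nu$ cannot lie on two long edges either.

Hence each of $\mu$ and $\nu$ lies on one short and one long edge. The edges at $\mu$ need tokens at $\mu-1$, $\mu+1$ and $\mu+2$. The second edge at $\mu+1$ has $\mu+1$ as its lesser end, so it needs a token at $\mu$. Thus every site in $[\mu-1,\mu+2]$ carries a token, and likewise every site in $[\nu-2,\nu+1]$. There are three cases.
\begin{itemize}
\item If $\nu\ge\mu+3$, these are at least six sites.
\item If $\nu=\mu+2$, they are five sites, but the long edge at $\mu$ needs two tokens at $\mu+1$.
\item If $\nu=\mu+1$, both long edges are loops, and they need eight tokens.
\end{itemize}
Each case contradicts $|z|\le5$.
\end{proof}

\subsection{Selection rules}

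\begin{theorem}\label{th:dyn}
Let $\hat H$ be a self-adjoint operator on $\mathcal H_N$ that commutes with $\hat A$. Suppose it has no matrix elements between spin sequences that differ at more than $r$ punctures. Every $r$-body Hamiltonian has these properties.
\begin{itemize}
\item[(a)] $\hat H$ conserves the area $\sum_mC_{x,m}\hat s_{x,m}$ of each family separately.
\item[(b)] $\hat H$ commutes with $\hat s_j$ if $r\le2x(j)$. In particular, for $r\le4$ it commutes with every $\hat s_j$.
\item[(c)] For each $j$, if $r=2x(j)+1$ and $N>r$, there is an $r$-body Hamiltonian that does not commute with $\hat s_j$.
\end{itemize}
\end{theorem}

\begin{proof}
A non-zero matrix element joins two spin sequences of equal area. Linear independence of the square roots gives (a). The punctures at which the sequences differ carry two configurations in a shell of at most $r$ punctures, so Lemma~\ref{lem:five} gives (b).

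For (c), choose $m\geq2$ so that $j$ is the site $(x,m-1)$. Place the two configurations (\ref{move}) on the first $r$ punctures. They have the same sum of spins $J$, so each of the two tensor products contains $V_J$ exactly once. Let $W$ be an invariant partial isometry from the first copy to the second. Then $W+W^\dagger$ satisfies (H2) and (H3), and $W$ raises $\hat s_j$ by one. Give one further puncture spin $J$, and all remaining punctures spin $1$. Their product contains $V_J$, so $W$ does not vanish on $\mathcal H_N$.
\end{proof}

Parts (a) and (b) use nothing about the intertwiner spaces, so they also hold at every finite Chern--Simons level. The numbers of punctures of spin $\frac12,1,\frac32,2,\frac52,3$ can first change at $r=5,7,9,11,13,5$, respectively. The lowest five-body process is
\begin{equation}\label{process}
\big(3,3,3,3,\tfrac{361}2\big)\ \longleftrightarrow\ \big(\tfrac12,48,48,48,48\big).
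\end{equation}
In units of $\sqrt3/2$, conservation of $\hat C$ in this process reads $4\cdot4+209=1+4\cdot56$.

\section{Thermodynamic analysis}\label{sec:thermo}

\subsection{The canonical partition function}

Let $Z_N=\Tr_{\mathcal H_N}e^{-\beta\hat H_N}$, with $\beta=1/T>0$. When $Z_N$ is finite, let $\omega_N$ be the Gibbs state and $E_N$ its mean energy. We regard $\omega_N$ as a state on $\mathfrak h^{\otimes N}$ supported on $\mathcal H_N$.

We write $S$ for the von Neumann entropy and $D$ for the relative entropy. We use the following standard facts \cite{op}: $D$ is non-negative and decreases under partial traces; Pinsker's inequality $\|\omega-\rho\|_1^2\le2D(\omega\|\rho)$; and the variational principle
\begin{equation}\label{gibbs}
\log Z_N=S(\omega_N)-\beta E_N\ \ge\ S(\tau)-\beta\Tr\tau\hat H_N
\end{equation}
for finite rank states $\tau$ on $\mathcal H_N$. We also use strong subadditivity of $S$ \cite{lr}.

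For a probability vector $p=(p_j)$, put $\rho_p=\bigoplus_j(p_j/d_j)\mathbb 1_{V_j}$, so that $S(\rho_p)=-\sum_jp_j\log(p_j/d_j)$. Define
\begin{equation}
e_N(p)=\frac1N\sum_Xw_X\Tr\big(\hat h_X\rho_p^{\otimes r}\big)=\sum_{|u|=r}e_{N,u}\,p^u,\qquad p^u=\prod_jp_j^{u_j}.
\end{equation}
By (H1) and (H3), the coefficients are bounded by a polynomial in $C\cdot u$, uniformly in $N$. After passing to a subsequence of $N$ if necessary, they converge to the coefficients of a homogeneous series $e(p)=\sum_{|u|=r}e_up^u$. We call $e$ the \emph{energy function}. By dominated convergence, $e_N(p)\to e(p)$ whenever $p_j$ decays exponentially in $j$. For a diagonal Hamiltonian (\ref{diag}), $e=P$. In general, Lemma~\ref{lem:trial} below shows that $e(p)$ is the limiting mean energy per puncture of the physical states with $s_j/N\to p_j$.

\subsection{Entropy}

At fixed $A$ and $N$, the area ensemble has the following dominant distribution and leading entropy \cite{gp,majhi1}:
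\begin{equation}\label{area}
p_{\lambda,j}=d_je^{-\lambda C_j-\sigma(\lambda)},\qquad e^{\sigma(\lambda)}=\sum_jd_je^{-\lambda C_j},\qquad
S_{MC}=\frac{\lambda A}{8\pi\gamma\lp^2}+N\sigma(\lambda).
\end{equation}
The multiplier $\lambda>0$ is fixed by $A/(8\pi\gamma\lp^2N)=a(\lambda)$, where $a(\lambda)=C\cdot p_\lambda=-\sigma'(\lambda)$ decreases strictly from $\infty$ to $\sqrt3/2$. The Bekenstein--Hawking coefficient corresponds to $\lambda=2\pi\gamma$.

Write $\rho_\lambda$ for $\rho_{p_\lambda}$. Every state $\omega$ of finite mean area satisfies
\begin{equation}\label{relent}
D\big(\omega\,\|\,\rho_\lambda^{\otimes N}\big)=\lambda\Tr\omega\hat C+N\sigma(\lambda)-S(\omega).
\end{equation}

In \cite{majhi1} the canonical ensemble is evaluated by using (\ref{area}). This is legitimate only for some Hamiltonians, and it is the condition by which we fix the model. We call $\hat H_N$ \emph{compatible} with the area ensemble at $(\beta,\lambda)$ if $Z_N$ is finite for large $N$ and
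\begin{equation}\label{compat}
\frac1N\Tr\omega_N\hat C\to a(\lambda),\qquad \frac1NS(\omega_N)\to\lambda a(\lambda)+\sigma(\lambda).
\end{equation}
In words, the canonical entropy equals, to leading order, the entropy (\ref{area}) of the mean area. By (\ref{relent}), this implies $D(\omega_N\|\rho_\lambda^{\otimes N})=o(N)$.

\begin{lemma}\label{lem:local}
Let $p$ be finitely supported or equal to some $p_\lambda$. Let $\tau_N$ be states of finite mean area with $D(\tau_N\|\rho_p^{\otimes N})=o(N)$. Then
\[
\liminf N^{-1}\Tr\tau_N\hat H_N\ge e(p).
\]
If $p$ is finitely supported, then $N^{-1}\Tr\tau_N\hat H_N\to e(p)$.
\end{lemma}

\begin{proof}
Let $\tau_X$ be the reduced state on $X$, and put $\varphi(X)=D(\tau_X\|\rho_p^{\otimes|X|})$. This function is increasing. It equals $-S(\tau_X)$ plus a sum of one-puncture terms, so it is supermodular by strong subadditivity.

Write $[l]=\{1,\dots,l\}$ and $\Delta_l=\varphi([l])-\varphi([l-1])\ge0$. Adding the elements of $X$ in increasing order gives $\varphi(X)\le\sum_{l\in X}\Delta_l$. By (H1), $\sum_Xw_X\varphi(X)\le K\varphi([N])=o(N)$. Since $\sum_Xw_X\le KN$, the Pinsker and Cauchy--Schwarz inequalities give
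\begin{equation}\label{marg}
\sum_Xw_X\big\|\tau_X-\rho_p^{\otimes r}\big\|_1=o(N).
\end{equation}

If $p$ is finitely supported, then $\tau_X$ lives on the support of $\rho_p^{\otimes r}$. The $\hat h_X$ are uniformly bounded there, and the claim follows from (\ref{marg}).

Otherwise put $\hat g=\hat h_X+K\ge0$. For $M>0$ we have $\hat g\ge\min(\hat g,M)\ge\hat g-\hat g^2/M$. Hence
\[
\Tr\tau_X\hat g\ \ge\ \Tr\rho_\lambda^{\otimes r}\hat g-\frac1M\Tr\rho_\lambda^{\otimes r}\hat g^2-M\big\|\tau_X-\rho_\lambda^{\otimes r}\big\|_1 .
\]
By (H3), $\Tr\rho_\lambda^{\otimes r}\hat g^2$ is bounded uniformly in $X$ and $N$. Multiply by $w_X/N$ and sum over $X$. Then let $N\to\infty$, and afterwards $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:trial}
Let $p$ be finitely supported, with positive weight on spin $1$. There are configurations $s$ with $|s|=N$ and $s/N\to p$ such that the maximally mixed state $\tau_N$ on the subspace $\hat s=s$ of $\mathcal H_N$ satisfies
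\[
N^{-1}S(\tau_N)\to S(\rho_p),\qquad N^{-1}\Tr\tau_N\hat H_N\to e(p).
\]
Consequently
\begin{equation}\label{lower}
\liminf N^{-1}\log Z_N\ \ge\ S(\rho_p)-\beta e(p).
\end{equation}
The bound (\ref{lower}) also holds for every probability vector $p$ with positive entries that differs from some $p_\lambda$ in only finitely many entries.
\end{lemma}

\begin{proof}
Choose $s$ supported on the support of $p$, with every $s_j$ even. If $N$ is odd, first set aside three punctures of spin $1$, whose product contains an invariant vector.

For a given spin sequence, the remaining tensor product has the form $W\otimes W$. Write $W=\bigoplus_Jm_JV_J$. The spins $J$ are $O(N)$, so $\dim W\le O(N^2)\max_Jm_J$. It follows that
\[
(\dim W)^2\ \ge\ \dim\Inv(W\otimes W)=\sum_Jm_J^2\ \ge\ (\dim W)^2/O(N^4).
\]
The full invariant space thus has dimension $\prod_jd_j^{s_j}$ up to a polynomial factor. There are $N!/\prod_js_j!$ spin sequences, so Stirling's formula gives $S(\tau_N)=NS(\rho_p)+o(N)$. Therefore
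\[
D(\tau_N\|\rho_p^{\otimes N})=-S(\tau_N)-\sum_js_j\log(p_j/d_j)=o(N).
\]
Lemma~\ref{lem:local} gives the limit of the energy, and (\ref{gibbs}) gives (\ref{lower}).

For the last assertion, apply (\ref{lower}) to the normalized truncations of $p$. Their entropies and energy functions converge, because $p$ decays exponentially.
\end{proof}

\subsection{Fixing the model}

\begin{theorem}\label{th:main}
Let $\hat H_N$ be an $r$-body Hamiltonian. Suppose it is compatible with the area ensemble for a set of pairs $(\beta,\lambda)$ whose values of $\lambda$ have an accumulation point in $(0,\infty)$. Then there is a polynomial $f$ of degree at most $r$ with the following properties.
\begin{itemize}
\item[(a)] At every compatible pair, with $a=a(\lambda)$,
\begin{equation}\label{eos}
\frac{E_N}N\to f(a),\qquad T=\frac{f'(a)}{\lambda}.
\end{equation}
\item[(b)] If $r\le9$, then $e(p)=f(C\cdot p)$ for every exponentially decaying probability vector $p$. If in addition $\hat H_N$ is diagonal, then for every $N$
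\begin{equation}\label{operator}
\hat H_N=N f(\hat C/N).
\end{equation}
\end{itemize}
For $r=1$, a single compatible pair suffices.
\end{theorem}

\begin{proof}
\emph{Step 1: stationarity.} Fix a compatible pair. By (\ref{gibbs}), (\ref{compat}) and Lemma~\ref{lem:local},
\[
\limsup N^{-1}\log Z_N\le S(\rho_\lambda)-\beta e(p_\lambda).
\]
Comparing this with (\ref{lower}) at $p=p_\lambda$ shows that $N^{-1}\log Z_N$ converges, and hence that $E_N/N\to e(p_\lambda)$.

Now take $p=p_\lambda+tv$ in (\ref{lower}), where $v$ is finitely supported, $\sum_jv_j=0$, and $t$ is small. The function $S(\rho_p)-\beta e(p)$ then has a maximum at $t=0$. Writing $\partial_v=\sum_jv_j\partial_j$ and using (\ref{area}), we obtain
\begin{equation}\label{stat}
\beta\,\partial_ve(p_\lambda)=\lambda\,C\cdot v .
\end{equation}
For $r=1$ we have $e(p)=\sum_j\epsilon_jp_j$, and (\ref{stat}) says that $\beta\epsilon_j-\lambda C_j$ does not depend on $j$. This proves the theorem for $r=1$.

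\emph{Step 2: from temperatures to shells.} Consider homogeneous formal series $G=\sum_uG_uy^u$ in variables $y_j$. Let $\cI$ be the set of those for which
\[
\sum_{u\in\Phi}G_ud^u=0\quad\text{for every shell }\Phi,\qquad\text{where } d^u=\prod_jd_j^{u_j}.
\]
If every $G_j$ lies in $\cI$, and all have the same degree, then $\sum_jy_jG_j\in\cI$. Indeed, each shell receives contributions from only finitely many $j$.

If $G$ has degree $n$ and polynomially bounded coefficients, then
\begin{equation}\label{dirichlet}
e^{n\sigma(\lambda)}G(p_\lambda)=\sum_{t}e^{-\lambda t}\sum_{|u|=n,\ C\cdot u=t}G_ud^u .
\end{equation}
The right side is analytic for $\operatorname{Re}\lambda>0$, and the exponents $t$ form a discrete set. If it vanishes on a set with an accumulation point there, it vanishes identically. Letting $\lambda\to\infty$ then shows that its coefficients vanish one after another, so $G\in\cI$. By (\ref{stat}), we conclude that
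\begin{equation}\label{dv}
\partial_ve\in\cI\qquad\text{whenever }\ \sum_jv_j=C\cdot v=0 .
\end{equation}

\emph{Step 3: the polynomial $f$.} Choose distinct spins $j'$ and $j''$ in families with $2x\ge r$. By Lemma~\ref{lem:five}, $u_{j'}$ and $u_{j''}$ are constant on each shell of at most $r$ punctures. Hence a series of degree at most $r$ lies in $\cI$ if and only if the coefficient of each monomial $y_{j'}^my_{j''}^n$, a series in the other variables, lies in $\cI$.

Since $C_{j'}\ne C_{j''}$, there is a unique homogeneous polynomial $F$ of degree $r$ in two variables such that
\[
R(y)=e(y)-F\Big(\sum_jy_j,\ \sum_jC_jy_j\Big)
\]
vanishes when all variables other than $y_{j'}$ and $y_{j''}$ are zero. Put $f(a)=F(1,a)$. The subtracted term is annihilated by the derivatives in (\ref{dv}), so $R$ also satisfies (\ref{dv}).

Expand $R=\sum y_{j'}^my_{j''}^nR_{mn}$. Then $R_{mn}=0$ for $m+n=r$. For any other spin $j$, define $\theta$ by $C_j=\theta C_{j'}+(1-\theta)C_{j''}$, and apply (\ref{dv}) with $v=\delta_j-\theta\delta_{j'}-(1-\theta)\delta_{j''}$. This gives
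\[
\partial_jR_{mn}-\theta(m+1)R_{m+1,n}-(1-\theta)(n+1)R_{m,n+1}\in\cI .
\]
Suppose that $R_{mn}\in\cI$ whenever $m+n=\ell+1\le r$. For $m+n=\ell$ it follows that $\partial_jR_{mn}\in\cI$. Euler's identity $(r-\ell)R_{mn}=\sum_jy_j\partial_jR_{mn}$ then gives $R_{mn}\in\cI$. By downward induction on $\ell$,
\begin{equation}\label{second}
R\in\cI\qquad\text{and}\qquad\partial_jR\in\cI\quad\text{for all }j,
\end{equation}
including $j'$ and $j''$.

\emph{Step 4: conclusion.} By (\ref{dirichlet}) and (\ref{second}), $R$ and its first derivatives vanish at every $p_\lambda$. So $e(p_\lambda)=f(a)$, and $\partial_ve(p_\lambda)=f'(a)\,C\cdot v$ whenever $\sum_jv_j=0$. With Step 1, this proves (a).

Finally, $y_j\partial_jR\in\cI$ for every $j$. This says that on each shell $\Phi$ of $r$ punctures,
\[
\sum_{u\in\Phi}\big(R_ud^u\big)\,u=0 .
\]
For $r\le9$, Lemma~\ref{lem:ten} forces every $R_u$ to vanish. Thus $e(y)=F(\sum_jy_j,\,C\cdot y)$. For a diagonal Hamiltonian $e=P$, and (\ref{diag}) becomes (\ref{operator}).
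\end{proof}

\subsection{Compatible Hamiltonians and the ten-body threshold}

\begin{theorem}\label{th:sharp}
Let $f$ be a non-constant polynomial with non-negative coefficients. Let $g$ be a real polynomial in finitely many of the $p_j$, with $g(p_\lambda)=0$. Then
\begin{equation}\label{example}
\hat H_N=Nf(\hat C/N)+N\,g(\hat s/N)^2
\end{equation}
is compatible with the area ensemble at $(\beta,\lambda)$, where $\beta=\lambda/f'(a(\lambda))$.

In particular, there is a diagonal ten-body Hamiltonian that is compatible at every temperature, but whose energy function is not a function of the area.
\end{theorem}

\begin{proof}
After homogenizing with $\sum_jp_j=1$, the operator (\ref{example}) is diagonal with $r=\max(\deg f,2\deg g)$. Put $a=a(\lambda)$. Convexity of $f$ on $(0,\infty)$ gives
\[
\beta\hat H_N\ge\lambda\hat C+N\big(\beta f(a)-\lambda a\big).
\]
So $Z_N$, the mean energy and the mean area are finite. By (\ref{gibbs}) and (\ref{relent}),
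\[
\log Z_N\le N\big[\lambda a+\sigma(\lambda)-\beta f(a)\big]-D\big(\omega_N\|\rho_\lambda^{\otimes N}\big).
\]
The bracket equals $S(\rho_\lambda)-\beta e(p_\lambda)$. Hence (\ref{lower}) gives $D(\omega_N\|\rho_\lambda^{\otimes N})=o(N)$.

Put $a_N=N^{-1}\Tr\omega_N\hat C$. For any $\lambda'>0$, non-negativity of (\ref{relent}) at $\lambda'$ now yields
\[
(\lambda'-\lambda)a_N+\sigma(\lambda')-\sigma(\lambda)\ge-o(1).
\]
Let $N\to\infty$, and then let $\lambda'\to\lambda$ from either side. This shows that $a_N\to-\sigma'(\lambda)=a$. The entropy limit in (\ref{compat}) follows from (\ref{relent}).

For the last claim, take $f(a)=\epsilon a$ with $\epsilon>0$, and
\begin{equation}
g(p)=\Big(\frac{p_3}{7}\Big)^4\,\frac{p_{361/2}}{362}-\frac{p_{1/2}}{2}\,\Big(\frac{p_{48}}{97}\Big)^4 .
\end{equation}
The two sides of (\ref{process}) have equal area and equal numbers of punctures, so $g(p_\lambda)=0$ for all $\lambda$. Thus (\ref{example}) has $r=10$ and is compatible at every $\beta$, with $\lambda=\beta\epsilon$. Starting from $p_\lambda$, change the weights of the spins $\frac12$, $1$ and $\frac32$ slightly, keeping the normalization and $C\cdot p$ fixed. This makes $g$ non-zero, so it changes $e$ without changing the area.
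\end{proof}

Taking $g=0$ shows that every degree $r$ occurs in Theorem~\ref{th:main}. Taking $f$ linear and $g=p_{1/2}-p_{\lambda,1/2}$ shows that a single temperature no longer suffices when $r=2$.

\subsection{Temperature and spectrum of the Hamiltonian}

Under the hypothesis of Theorem~\ref{th:main}, the equilibrium energy to leading order is
\[
E=Nf\Big(\frac{A}{8\pi\gamma\lp^2N}\Big).
\]
Define $\kappa$ by the first law $\delta E=\kappa\,\delta A/8\pi$ at fixed $N$. Then $f'(a)=\gamma\lp^2\kappa$, and (\ref{eos}) becomes
\begin{equation}
T=\frac{\gamma\lp^2\,\kappa}{\lambda}.
\end{equation}
At the Bekenstein--Hawking value $\lambda=2\pi\gamma$, this is the Hawking temperature $\lp^2\kappa/2\pi$, for every $r$.

The Schwarzschild relation $E\propto\sqrt A$, with or without an additive constant, cannot hold on the compatible range. No polynomial agrees with a non-zero multiple of $\sqrt a$ at infinitely many points.

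For the local observers of \cite{fgp}, $\kappa$ is independent of the area, so $f$ is linear. If $r\le9$, the only compatible diagonal Hamiltonian is therefore
\begin{equation}\label{final}
\hat H_N=\frac{\kappa}{8\pi}\hat A+\epsilon_0N,\qquad
\hat H_N|\{s_j\}\rangle=\Big(\gamma\lp^2\kappa\sum_js_jC_j+\epsilon_0N\Big)|\{s_j\}\rangle ,
\end{equation}
with $\epsilon_0$ a constant. Every other compatible Hamiltonian with $r\le9$ and constant $\kappa$ has the same energy function as (\ref{final}). For $r=1$ this is a rigorous version, at fixed $N$, of the conclusion of \cite{majhi2}. For $2\le r\le9$, additivity is a consequence and not an assumption.

We can now test the spectrum proposed in \cite{majhi1}. Its single-puncture energy is
\[
E_j=\lp\sum_{n=0}^{\Lambda}a_nC_j^{\,n},
\]
with all $a_n>0$ and $a_1=2\pi\gamma\eta$ for a constant $\eta$. If $\Lambda\ge2$, it is not linear in $C_j$. By the case $r=1$ of Theorem~\ref{th:main}, it is then compatible at no temperature, so its canonical ensemble is not described by (\ref{area}).

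If $\Lambda=1$, it has the form (\ref{final}), and its temperature at $\lambda=2\pi\gamma$ is $\eta\lp$. The value $\eta(1+\Lambda)\lp$ found in \cite{majhi1} is twice as large. The difference arises because the ratio $E/A$ is used there in place of the derivative $\partial E/\partial A$.

\section{Discussion}\label{sec:disc}

Earlier treatments assumed that the Hamiltonian conserves the spin configuration and is additive over punctures. The results above determine how far these properties follow from other requirements. Conservation of area gives the first, up to and including four-body interactions. Agreement with the area ensemble and the local first law give the second, for the energy function, up to and including nine-body interactions. Neither bound can be raised. Both depend on the irrational spacing of the area spectrum: with an equally spaced spectrum, two punctures can already exchange area quanta \cite{fl}.

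Theorem~\ref{th:dyn}(a) also bears on the approach to equilibrium. An evolution that conserves the total area exactly conserves one charge for each family. It cannot carry a horizon to the distribution (\ref{area}) unless the area is already shared among the families in the equilibrium proportions. Equilibration from other initial states requires processes that change the area.

We have worked with distinguishable punctures of fixed number. The thermodynamic statements concern the limit of infinite Chern--Simons level and the leading order in $N$. For Hamiltonians that are not diagonal, Theorem~\ref{th:main} determines the mean energy of each spin configuration, and not the individual matrix elements. We have not derived a Hamiltonian by quantizing the classical horizon energy. If such a derivation produces an operator of the form (\ref{H}), Theorems~\ref{th:dyn} and~\ref{th:main} give conditions against which it can be checked.

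\begin{thebibliography}{99}
\bibitem{abk} A. Ashtekar, J. Baez and K. Krasnov, Adv. Theor. Math. Phys. {\bf 4}, 1 (2000).
\bibitem{su2} R. K. Kaul and P. Majumdar, Phys. Lett. B {\bf 439}, 267 (1998); J. Engle, A. Perez and K. Noui, Phys. Rev. Lett. {\bf 105}, 031302 (2010).
\bibitem{afk} A. Ashtekar, S. Fairhurst and B. Krishnan, Phys. Rev. D {\bf 62}, 104025 (2000).
\bibitem{gp} A. Ghosh and A. Perez, Phys. Rev. Lett. {\bf 107}, 241301 (2011), arXiv:1107.1320.
\bibitem{fgp} E. Frodden, A. Ghosh and A. Perez, Phys. Rev. D {\bf 87}, 121503 (2013), arXiv:1110.4055.
\bibitem{majhi1} A. Majhi, \emph{Thermodynamics of Quantum Isolated Horizons with model Hamiltonians}, Phys. Rev. D {\bf 88}, 024010 (2013), arXiv:1303.4829.
\bibitem{majhi2} A. Majhi, \emph{Energy spectrum of black holes: a new view}, arXiv:1303.4832.
\bibitem{fl} A. Feller and E. R. Livine, \emph{Quantum surface and intertwiner dynamics in Loop Quantum Gravity}, arXiv:1703.01156.
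\bibitem{agullo} I. Agull\'o, J. F. Barbero G., J. D\'iaz-Polo, E. Fern\'andez-Borja and E. J. S. Villase\~nor, Phys. Rev. Lett. {\bf 100}, 211301 (2008), arXiv:0802.4077.
\bibitem{gk} J. Guzm\'an and C. Klivans, \emph{Chip-firing and energy minimization on M-matrices}, arXiv:1403.1635.
\bibitem{ds} P. Diaconis and B. Sturmfels, Ann. Statist. {\bf 26}, 363 (1998).
\bibitem{fsv} M. Fannes, H. Spohn and A. Verbeure, J. Math. Phys. {\bf 21}, 355 (1980).
\bibitem{op} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use} (Springer, Berlin, 1993).
\bibitem{lr} E. H. Lieb and M. B. Ruskai, J. Math. Phys. {\bf 14}, 1938 (1973).
\end{thebibliography}

\end{document}
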